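# Scaling function and exponent relation for vortex coarsening in a quasi-two-dimensional dipolar Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Momentum spectra near the anomalous non-thermal fixed point of contact and dipolar Bose gases have so far been described by an empirical fit, whose tail exponent $\zeta$ varies between about 4 and 5.7. Here the scaling function is derived in the limit of small vortex cores and weak sound. It is shown, with error bounds, to be Molière's multiple-scattering distribution for random vortices, for the weakly coupled Gibbs gas, and for vortices clustered by a Gaussian large-scale flow. Its width $k_\Lambda$ and its single shape parameter $B$ are fixed by the vortex number and the flow energy, with no adjustable constant. The local exponent overshoots the Porod value 4 by an amount that grows with $B$, even without clustering. The spectral exponent $\beta$ and the exponent $\beta_{\rm v}$ of the vortex spacing obey $\beta=2\beta_{\rm v}\ln(2k_\Lambda\ell_{\rm a})/(B-1)$, where the length $\ell_{\rm a}$ measures the flow energy lost per annihilated pair. Conservative collisions followed by annihilation at a fixed distance therefore cannot sustain self-similar coarsening. The value $\beta\approx1/5$ itself is not derived.

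## I. Introduction

Isolated many-body systems far from equilibrium can evolve self-similarly. This behavior is associated with non-thermal fixed points [1] and is closely related to phase-ordering kinetics [2]. In a two-dimensional Bose gas the momentum spectrum then obeys $n(k,t)=t^\alpha f_{\rm s}(t^\beta k)$, while vortices and antivortices annihilate. Karl and Gasenzer found an anomalously slow evolution of this kind, with $\beta\approx1/5$, and attributed it to three-vortex collisions [3]. It has since been linked to decaying turbulence [4].

Rasch, Chomaz, and Gasenzer showed numerically that the same $\beta$ governs both the spectra and the vortex spacing of a dipolar gas [5]. They fitted the scaling function with

$$f_{\rm s}(\kappa)=\frac{A}{1+\kappa^\zeta}. \tag{1}$$

For contact interactions, where like-sign vortices cluster, they found agreement with the value $\zeta\approx5.7$ of Ref. [3]. For tilted dipoles, where vortices anticluster, $\zeta$ dropped towards 4. The form (1) remains in use for isolated gases [6].

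Existing theory describes parts of such a spectrum. The $k^{-4}$ tail and its amplitude follow from the geometry of a single defect [7]. Nowak *et al.* included vortex correlations through the approximation $k^2n(k)\propto\langle|\mathbf v(\mathbf k)|^2\rangle$, which yields no plateau [8]. Reeves *et al.* related the infrared spectrum to the velocity distribution [9]. For independent vortices, the velocity distribution is known to have a Gaussian core and an algebraic tail [10]. Approximate scaling functions exist for dissipative dynamics [2], and a model form has been proposed in three dimensions [11].

Here, we compute the spectrum from the plateau to the tail, including for interacting vortices. This replaces Eq. (1) by a formula without fit parameters and determines when spectra and vortex spacings share an exponent.

In Sect. II we reduce the Bose field to its vortex part. Section III contains the results on the coherence function, and Sect. IV the scaling function. In Sect. V we derive the exponent relation, and we conclude in Sect. VI. The proofs are given in the appendices.

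## II. Vortex field of the quasi-2d Bose gas

We set $\hbar$ and the atomic mass to one. A gas of mean density $\rho$ in a periodic square of side $L$ carries $N$ vortices at positions $\mathbf a_j$, with charges $q_j=\pm1$ that sum to zero. We write $\nu=N/L^2=\ell^{-2}$. An overline denotes a spatial average, and $C,c$ denote positive absolute constants.

The periodic Green function is

$$G(\mathbf x)=\frac{2\pi}{L^2}\sum_{\mathbf p\ne0}\frac{e^{i\mathbf p\cdot\mathbf x}}{p^2}=\ln\frac{L_*}{x}+\frac{\pi x^2}{2L^2}+O\Big(\frac{x^4}{L^4}\Big). \tag{2}$$

Here $L_*=L/[2\pi\eta_{\rm D}(i)^2]\simeq0.2697L$, with $\eta_{\rm D}$ Dedekind's function. One vortex generates the flow $\mathbf v_1=(\partial_2G,-\partial_1G)$, and the total flow is $\mathbf v=\sum_jq_j\mathbf v_1(\mathbf x-\mathbf a_j)$.

Let $u$ be the phase factor with $|u|=1$ and $\nabla u=i\mathbf vu$. Its coherence function is

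$$g(\mathbf r)=\Big\langle\overline{u^*(\mathbf x-\tfrac{\mathbf r}2)\,u(\mathbf x+\tfrac{\mathbf r}2)}\Big\rangle=\Big\langle\overline{e^{i\sum_jq_j\Theta(\mathbf a_j-\mathbf x)}}\Big\rangle, \tag{3}$$

where

$$\Theta(\mathbf a)=\int_{-1/2}^{1/2}d\sigma\;\mathbf r\cdot\mathbf v_1(\sigma\mathbf r-\mathbf a)$$

is odd in $\mathbf a$. The Fourier transform of $g$ is the spectrum $n(\mathbf k)$, normalized to $\int n\,d^2k/(2\pi)^2=1$. Since $\overline{\mathbf v}=0$, it refers to the rest frame of the flow, as do the Galilei-shifted spectra of Ref. [5].

Any Gross–Pitaevskii field with these vortices can be written as $\psi=\sqrt\rho\,e^{i\mathbf k_0\cdot\mathbf x}u\,w$, with $w$ periodic and $\overline{|w|^2}=1$. The factor $w$ contains the sound and the cores, including their dipolar deformation and ripples [12].

Set $D=1-|\overline w|^2$. The normalized fields with and without $w$ have overlap $|\overline w|$, and hence trace distance $\sqrt D$. The fractions of atoms that they assign to any set of momenta thus differ by at most $\sqrt D$, whatever the dipolar strength and tilting angle.

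For well-separated imprinted cores, $D$ is of order $\xi^2/\ell^2$, with $\xi$ the healing length. Sound increases it. Our theorems concern $u$, and they apply to the Bose gas as long as $D\ll1$.

## III. Coherence of vortex ensembles

We first identify the two numbers that govern $g$ at short distances. We then show that they determine all of $g$ in random, anticlustered, and clustered ensembles.

### A. Arbitrary configurations

In terms of Onsager's point-vortex Hamiltonian [13], we define

$$W=\sum_{i<j}q_iq_jG(\mathbf a_i-\mathbf a_j),\qquad R=R_0\,e^{2W/N},\qquad R_0=4L_*. \tag{4}$$

The flow energy outside small cores of radius $\xi$ is

$$E=\pi\rho N\ln\frac{R}{4\xi}. \tag{5}$$

Clustering of like signs raises $R$ above $R_0$, and pairing of opposite signs lowers it.

**Theorem 1.** *For every configuration of distinct points, the average of $g$ over the directions of $\mathbf r$ obeys*

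$$g(r)=1-\frac\pi2\nu r^2\ln\frac Rr+o(r^2),\qquad r\to0. \tag{6}$$

The proof is in App. A. The coefficient of the logarithm is Porod's law [7]. The theorem identifies the scale inside the logarithm with the renormalized energy of Ref. [14].

A spectrum (1) with $\zeta>4$ has a finite second moment, so it gives $1-g=O(r^2)$. By Eq. (6), it can describe a crossover only.

### B. Random and anticlustered vortices

Our central result is that Eq. (6) exponentiates to

$$M_R(r)=\exp\Big(-\frac\pi2\nu r^2\ln\frac Rr\Big). \tag{7}$$

Let the positions have the weight $e^{-\mathcal U}$, with $\mathcal U=\sum_{i<j}q_iq_jU(\mathbf a_i-\mathbf a_j)$. We take $U$ real, square integrable, of zero mean, and invariant under rotation by $\pi/2$. We assume that the weight is normalizable, that $\langle|U(\mathbf a_i-\mathbf a_j)|\rangle<\infty$, and that

$$S(\mathbf p)=[1+\nu\hat U(\mathbf p)]^{-1}>0,\qquad \hat U(\mathbf p)=\int U e^{-i\mathbf p\cdot\mathbf x}d^2x .$$

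Regarding $S$ as a Fourier multiplier, we define

$$\frac1\lambda=\frac1L+\frac1{L^2}\sum_{\mathbf p\neq0}\frac{|1-S|}{p},\qquad \lambda'=\int|S\mathbf v_1|\,d^2x,\qquad \varepsilon=-\frac{2\langle\mathcal U\rangle}N,$$

and

$$\ln\frac R{R_0}=\frac{2\pi}{L^2}\sum_{\mathbf p\ne0}\frac{S(\mathbf p)-1}{p^2}. \tag{8}$$

Equation (8) is Eq. (4) evaluated with the Debye–Hückel structure factor $S$ [15].

**Theorem 2.** *One has $\varepsilon\ge0$, and for $r\le c\min(R,\lambda)$,*

$$|g(\mathbf r)-M_R(r)|\le C\Big[\nu r\lambda'\varepsilon+\nu r^2\Big(\ln\frac\lambda r+\frac{\lambda'}\lambda\Big)\Big(\sqrt\varepsilon+\frac r\lambda\Big)+\frac r\lambda\Big]. \tag{9}$$

The proof, in App. B, uses no closure assumption.

The main example is the Gibbs ensemble $U=\Gamma G$, which is stationary under point-vortex motion. The case $\Gamma=0$ is random sampling, and $\Gamma>0$ gives anticlustering. For $0\le\Gamma\le1/2$, App. C reduces Eq. (9) to

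$$|g(\mathbf r)-M_R(r)|\le C(1+r/\ell)^3\Delta\qquad(r\le c\ell/\Delta), \tag{10}$$

with $\Delta=(\Gamma+1/N)^{1/2}\ln^{3/2}N$. The error vanishes for $N\to\infty$ whenever $\Gamma\ln^3N\to0$. This includes gases whose screening length is far smaller than the box.

### C. Clustered vortices

Clusters produce a large-scale flow. To describe it, let $m(\mathbf x)$ have zero mean and $m_\infty=\max|m|\le1$. We draw the vortices independently with densities $(1+q_jm)/L^2$, so that the mean flow is $\mathbf V=\nu\,\mathbf v_1*m$.

**Theorem 3.** *For $r\le L/4$,*

$$\Big|g(\mathbf r)-M_{R_0}(r)\,\overline{e^{i\mathbf r\cdot\mathbf V}}\Big|\le C\nu r^2\Big(m_\infty+\frac rL\Big). \tag{11}$$

The proof is in App. A. For weak local imbalance, the spectrum is therefore that of the random gas, convolved with the distribution of the large-scale velocity. This holds for any flow pattern and extends the relation of Ref. [9] to the tail.

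Now let $m$ be a centered, homogeneous Gaussian field with square symmetry and an otherwise arbitrary spectrum. Realizations with $m_\infty>1$ have probability at most $\langle m_\infty\rangle$, and we replace them by $m=0$. Since $\langle e^{i\mathbf r\cdot\mathbf V}\rangle=e^{-r^2\langle V^2\rangle/4}$, Eq. (10) holds again, with

$$\ln\frac R{R_0}=\frac{\langle V^2\rangle}{2\pi\nu},\qquad \Delta=\langle m_\infty\rangle+N^{-1/2}. \tag{12}$$

This agrees with Eq. (4), because $2\langle W\rangle/N=(1-1/N)\overline{V^2}/2\pi\nu$ at fixed $m$.

## IV. Space-time scaling of momentum spectra

We now transform Eq. (10) to momentum space.

### A. Scaling form of the momentum spectrum

Following Molière [16], we define $B>1$ and $k_\Lambda$ by

$$B-\ln B=b\equiv\ln\frac{\pi\nu R^2}4,\qquad k_\Lambda^2=\pi\nu B. \tag{13}$$

With $y=k_\Lambda r$, Eq. (7) becomes $\exp[-\frac{y^2}4+\frac{y^2}{4B}\ln\frac{y^2}4]$. The spectrum is therefore

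$$n(k)\simeq\frac{2\pi}{k_\Lambda^2}\,f_B\Big(\frac k{k_\Lambda}\Big),\qquad f_B(\kappa)=\int_0^\infty dy\,y\,J_0(\kappa y)\,\chi(ye^{-B/4})\exp\Big[-\frac{y^2}4+\frac{y^2}{4B}\ln\frac{y^2}4\Big]. \tag{14}$$

The smooth cutoff $\chi$ equals 1 on $[0,1]$ and vanishes beyond 2. It removes the spurious growth of $M_R$ at $r>R$. The function $f_B$ is the angular distribution of multiple Coulomb scattering, with Porod's tail in the place of Rutherford's.

The precise meaning of Eq. (14) involves a finite resolution, since a periodic box has discrete momenta. Multiply $g$ by $e^{-\eta\pi\nu r^2/4}$, with any fixed $0<\eta\le1$. In $M_R$ this merely shifts $b$ to $b+\eta$. For small $\Delta$, Eq. (14) then holds uniformly in $\mathbf k$ with error $O_\eta(\ell^2\Delta)$, and its gradient has error $O_\eta(\ell^3\Delta)$; see App. D.

The three ensembles differ only in $b$:

$$b=\begin{cases}\ln(8e^{-2\gamma_{\rm E}}/\Gamma)&\text{anticlustered, }N\Gamma\gg1,\\ \ln(0.914N)&\text{random},\\ \ln(0.914N)+\langle V^2\rangle/\pi\nu&\text{clustered},\end{cases} \tag{15}$$

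where $\gamma_{\rm E}$ is Euler's constant. Within these ensembles, dipolar and contact gases with the same $N$ and $R$ have the same spectrum.

### B. The spatial exponent

With $x=\kappa^2$, the scaling function has the expansion

$$f_B=2e^{-x}+\frac2B\phi(x)+O\Big(\frac1{B^2(1+\kappa)^5}\Big), \tag{16}$$

where [16]

$$\phi(x)=e^{-x}(x-1)[{\rm Ei}(x)-\ln x]-1+2e^{-x}=x^{-2}+4x^{-3}+\dots$$

A Gaussian core thus crosses over to the tail $n=4\pi^2\nu/k^4$. The local exponent $\zeta(\kappa)=-\kappa\,\partial_\kappa\ln f_B$ tends to 4, but first passes through a maximum. For $B\to\infty$, App. D gives

$$\zeta_{\max}=2\ln(B\ln B)-2+o(1). \tag{17}$$

For independent vortices $B\simeq\ln N$, so $\zeta_{\max}$ grows without bound with the vortex number. An exponent above 4 therefore implies neither clustering nor an anomalous dimension.

The table lists $\zeta(\kappa)$ as obtained from the first two terms of Eq. (16). The values are indicative, since the $B^{-2}$ term is omitted.

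| | $\kappa^2=3$ | $4$ | $6$ | $9$ | $16$ |
|---|---|---|---|---|---|
| $B=7$ | 4.7 | 4.6 | 4.7 | 5.4 | 4.8 |
| $B=9$ | 5.0 | 5.2 | 5.2 | 5.5 | 4.8 |
| $B=12$ | 5.2 | 5.8 | 5.9 | 5.7 | 4.8 |

Random sampling gives $B=7$ for $N\approx170$ and $B=9$ for $N\approx1000$. For illustration, 200 vortices with $B=9$ in the ultradilute box of Ref. [5] have $k_\Lambda\approx0.047/a_{\rm ho}$, where $L\approx1612\,a_{\rm ho}$. The healing momentum $0.2/a_{\rm ho}$ then lies at $\kappa\approx4$, so the accessible tail falls within the overshoot.

Both the size of the reported exponents and their decrease under anticlustering agree with Eq. (14). We have not fitted the simulation data, to which cores and sound also contribute.

## V. Vortex pattern coarsening

We finally let $N$ and $R$ depend on time. We define the running exponents

$$\beta=-\frac{d\ln k_\Lambda}{d\ln t},\qquad\beta_{\rm v}=-\frac12\frac{d\ln N}{d\ln t}.$$

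### A. Relation between the exponents

We parametrize the total loss of flow energy, by any mechanism, as

$$\frac{dE}{dN}=\pi\rho\ln\frac{\ell_{\rm a}}\xi. \tag{18}$$

Per annihilation, the flow thus loses the energy of an isolated pair of size $\ell_{\rm a}$. Here $E$ is given by Eq. (5), which for the Gibbs gas is the Debye–Hückel energy.

Suppose that the decaying gas stays in the family (14). Equations (5), (13), and (18) give

$$\frac{d\ln R}{d\ln N}=\ln\frac{4\ell_{\rm a}}R,\qquad \frac{d\ln B}{d\ln N}=\frac{1+2\ln(4\ell_{\rm a}/R)}{B-1}. \tag{19}$$

Moreover, $\beta/\beta_{\rm v}=1+d\ln B/d\ln N$, and Eq. (13) implies $B=2\ln(k_\Lambda R/2)$. Combining these relations yields

$$\beta=\beta_{\rm v}\,\frac{2\ln(2k_\Lambda\ell_{\rm a})}{B-1}. \tag{20}$$

The two exponents coincide exactly when $B$ is constant, and then $\alpha=2\beta$. Any value of $B$ is compatible with any $\beta$. This accounts for the finding of Ref. [5] that the temporal exponents do not fix $\zeta$.

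A gas that remains randomly distributed has $R=R_0$ and $\beta=\beta_{\rm v}B/(B-1)$. For $N=1000$ the exponents then differ by about 12%. A difference of the same sign was reported for a warmer gas in Ref. [6].

### B. Constraint on the annihilation mechanism

The condition for self-similarity does not depend on the vortex statistics. If $g(r,t)$ depends only on $rt^{-\beta}$ to the order displayed in Eq. (6), comparison of coefficients gives $\nu\propto t^{-2\beta}$ and $R\propto t^\beta$. The first relation in Eq. (19) uses only Eqs. (5) and (18), and it then requires

$$\ell_{\rm a}=\frac{R}{4\sqrt e}\propto\ell. \tag{21}$$

The energy removed per annihilation must be that of a pair whose size grows with the vortex spacing.

Consider instead conservative collisions that produce tight pairs, which annihilate at a distance of order $\xi$. Then $\ell_{\rm a}\le\ell_0$ for a fixed $\ell_0$, and $N\ln(R/4\ell_0)$ cannot decrease in time. Starting from values $N_1$ and $R_1>4\ell_0$, one finds

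$$\ln\frac R{4\ell_0}\ge\frac{N_1}N\ln\frac{R_1}{4\ell_0}. \tag{22}$$

This is evaporative heating [17]. It makes $R$ grow exponentially in $1/N$, whereas self-similarity requires $R\propto N^{-1/2}$.

Within the family (14), Eq. (20) gives a stronger statement: $\beta<0$ whenever $k_\Lambda<1/2\ell_0$. Below this momentum the spectrum broadens while the vortices disappear.

Three-vortex collisions may still set the annihilation rate. Sustained spectral coarsening, however, needs a further loss of flow energy, such as radiation or friction.

## VI. Conclusions

We have derived the scaling function of a vortex-dominated two-dimensional Bose gas. Random, anticlustered, and clustered patterns belong to a single family, labeled by $B$. The fitted exponent $\zeta$ describes a crossover within this family, and the equality of spectral and vortex exponents is a condition on the energy balance. Dipolar interactions enter only through the evolution of $N$ and $E$.

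Theorems 1–3 hold for the stated configurations and ensembles. We have not proved that the Gross–Pitaevskii evolution keeps $D$ small or keeps the vortices in one of these ensembles. Nor have we computed the annihilation rate, which would fix $\beta\approx1/5$. Our error bounds are asymptotic, with constants that we have not optimized. Equations (14) and (20) can be tested on existing simulations without fitting, since $N$ and $W$ follow from the recorded vortex positions.

## Appendix A: Short distances and independent vortices

### 1. One vortex

Let $r\le L/4$. In the cell centered at the origin, $\Theta=\Theta_0+O(ra/L^2)$, where $\Theta_0$ is the signed angle subtended at $\mathbf a$ by the segment with ends $\pm\mathbf r/2$. Hence

$$|\Theta|\le C\min(1,r/a),\qquad \Theta=-\mathbf r\cdot\mathbf v_1(\mathbf a)+O(r^3/a^3)\quad(a\ge0.8r). \tag{A1}$$

We claim that

$$I\equiv\int(1-\cos\Theta)\,d^2a=\frac{\pi r^2}2\ln\frac{R_0}r+O(r^3/L). \tag{A2}$$

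Split the cell along the ellipse with foci $\pm\mathbf r/2$ and semi-major axis $A=\sqrt{rL}/2$.

In elliptic coordinates the distances to the foci are $r_\pm=\frac r2(\cosh\tau\pm\cos\varphi)$, and $d^2a=r_+r_-\,d\tau\,d\varphi$. The cosine rule gives $1-\cos\Theta_0=r^2\sin^2\varphi/(2r_+r_-)$. The interior therefore contributes

$$\frac{\pi r^2}2\,{\rm arcosh}\frac{2A}r=\frac{\pi r^2}2\ln\frac{4A}r+O(r^4/A^2). \tag{A3}$$

Replacing $\Theta_0$ by $\Theta$ costs $O(r^2A^2/L^2)$.

Outside, the integrand is $\frac12(\mathbf r\cdot\mathbf v_1)^2+O(r^4/a^4)$. Replacing the ellipse by the circle of radius $A$ costs $O(r^4/A^2)$. Square symmetry and Green's identity give

$$\frac{r^2}4\int_{a>A}|\nabla G|^2=\frac{\pi r^2}2\ln\frac{L_*}A+O(r^2A^2/L^2).$$

Adding the two parts proves Eq. (A2).

### 2. Proof of Theorem 1

Place such an ellipse around each vortex. For small $r$ they are disjoint. Inside each, the total phase is $\pm\Theta_0+O(r)$, so Eq. (A3) holds up to $O(r^2A)=o(r^2)$.

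Outside, the same expansion and the angular average give $\frac{r^2}4\int|\mathbf v|^2+o(r^2)$, where the integral excludes discs of radius $A$. By Green's identity it equals $2\pi[N\ln(L_*/A)+2W]+o(1)$, which also gives Eq. (5). Summing and dividing by $L^2$ yields Eq. (6). ∎

### 3. Proof of Theorem 3

At fixed $\mathbf x$, vortex $j$ contributes a factor $1-z_j$ to Eq. (3), where

$$L^2z_j=I+q_j\int m(\mathbf a+\mathbf x)(1-\cos\Theta)-i\int m(\mathbf a+\mathbf x)\sin\Theta .$$

Here $|1-z_j|\le1$ and ${\rm Re}\,z_j\ge0$. Therefore

$$\Big|\prod_j(1-z_j)-e^{-\sum_jz_j}\Big|\le\frac12\sum_j|z_j|^2\le C\nu r^2\Big(m_\infty+\frac rL\Big).$$

The terms proportional to $q_j$ cancel in $\sum_jz_j$. By Eq. (A1), $\int|\sin\Theta+\mathbf r\cdot\mathbf v_1|\le Cr^2$. Hence $\sum_jz_j=\nu I-i\mathbf r\cdot\mathbf V(\mathbf x)+O(\nu r^2m_\infty)$. Inserting Eq. (A2) and averaging over $\mathbf x$ gives Eq. (11). ∎

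## Appendix B: Interacting vortices

We prove Theorem 2 by deriving a differential equation for a characteristic function, in the spirit of Stein's method [18]. Rigorous Debye–Hückel limits for charge correlations are known [19]. Here the phase of a nearby vortex is not small and has to be kept to all orders.

Let $F=\exp[is\sum_jq_j\Theta(\mathbf a_j)]$ and $\gamma(s)=\langle F\rangle$ for $0\le s\le1$. Translation invariance gives $g=\gamma(1)$.

**Screened phase.** Set $\Theta_S=S\Theta$ and $h=\Theta-\Theta_S=\nu\,U*\Theta_S$. Both functions are odd. The definitions and

$$|\hat\Theta(\mathbf p)|=2\pi\,\frac{|\mathbf r\times\mathbf p|}{p^2}\,\Big|{\rm sinc}\frac{\mathbf p\cdot\mathbf r}2\Big|$$

imply

$$\max|h|\le\frac{2\pi r}\lambda,\qquad\int|\Theta_S|\le r\lambda',\qquad\int|\Theta_S\Theta|\le Cr^2\Big(\ln\frac\lambda r+\frac{\lambda'}\lambda\Big). \tag{B1}$$

For the last bound, use $|\Theta_S|\le|\Theta|+|h|$ at $a<\lambda$, and $|\Theta|\le Cr/\lambda$ elsewhere.

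Parseval's identity, square symmetry, and $1-{\rm sinc}^2z\le C|z|$ give

$$\int h\Theta=-\pi r^2\ln(R/R_0)+O(r^3/\lambda). \tag{B2}$$

**Conditional law of one vortex.** Given all other positions, $\mathbf a_j$ has density $\mu_j/L^2$, where

$$\mu_j=\frac{e^{Y_j}}{\overline{e^{Y_j}}},\qquad Y_j(\mathbf x)=-q_j\sum_{i\ne j}q_iU(\mathbf x-\mathbf a_i).$$

Define $T_j=\mu_j-1-\ln\mu_j\ge0$ and $\delta_j=\overline{|\mu_j-1|}$. Since $\overline{Y_j}=0$,

$$\langle\overline{T_j}\rangle+\langle\overline{\mu_j\ln\mu_j}\rangle=\langle Y_j(\mathbf a_j)\rangle=\varepsilon .$$

The last equality holds because $\sum_jY_j(\mathbf a_j)=-2\mathcal U$, and all vortices are equivalent under relabeling and charge reversal.

Both terms on the left are non-negative, so $\varepsilon\ge0$. Pinsker's inequality reads $\delta_j^2\le2\,\overline{\mu_j\ln\mu_j}$. By translation invariance we obtain, for almost every $\mathbf x$,

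$$\langle T_j(\mathbf x)\rangle\le\varepsilon,\qquad\langle|\mu_j(\mathbf x)-1|\rangle\le\sqrt{2\varepsilon},\qquad\langle\delta_j|\mu_j(\mathbf x)-1|\rangle\le2\varepsilon. \tag{B3}$$

**Differential equation.** Let $F_j$ be $F$ without its $j$th factor, and put $Q_j=q_j\overline{\Theta_S(\mu_j-1)}$. Integrating over $\mathbf a_j$ gives the identity

$$\langle q_j\Theta_S(\mathbf a_j)F\rangle=i\langle F_j\rangle\,\overline{\Theta_S\sin s\Theta}+\langle F_jQ_j\rangle+q_j\Big\langle F_j\,\overline{\Theta_S(e^{isq_j\Theta}-1)(\mu_j-1)}\Big\rangle. \tag{B4}$$

In the first term the cosine has dropped out by parity. Replacing $\langle F_j\rangle$ there by $\gamma$ costs at most $\overline{|\Theta|}\;\overline{|\Theta_S\Theta|}$, and $\overline{|\Theta|}\le Cr/L$. By Eq. (B3), the third term is bounded by $\sqrt{2\varepsilon}\;\overline{|\Theta_S\Theta|}$.

In the second term, $Q_j$ does not depend on $\mathbf a_j$, and $\overline{|\Theta|\mu_j}\le C(r/L+\delta_j)$. Equation (B3) then gives

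$$|\langle(F_j-F)Q_j\rangle|\le\big\langle\overline{|\Theta|\mu_j}\,|Q_j|\big\rangle\le C\,\overline{|\Theta_S|}\,\big(\sqrt\varepsilon\,r/L+\varepsilon\big).$$

Next insert $\mu_j-1=Y_j-\ln\overline{e^{Y_j}}+T_j$ into $Q_j$. The constant drops out because $\overline{\Theta_S}=0$, leaving

$$Q_j=-\frac1N\sum_{i\ne j}q_ih(\mathbf a_i)+q_j\overline{\Theta_ST_j}.$$

The last term has mean modulus at most $\varepsilon\,\overline{|\Theta_S|}$. Summed over $j$, the first term equals $-\sum_iq_ih(\mathbf a_i)$, up to an error of at most $\max|h|$.

We now sum Eq. (B4) over $j$ and move this contribution to the left, where it completes $\Theta_S+h=\Theta$. The left side becomes $-i\gamma'$, so

$$\gamma'(s)=-\gamma(s)\,\nu\int\Theta_S\sin s\Theta+O(\mathcal E). \tag{B5}$$

By Eq. (B1) and $\lambda\le L$, we may take $\mathcal E$ to be the square bracket in Eq. (9).

**Integration.** Define

$$\Xi(s)=\nu\int(1-\cos s\Theta)-\frac{s^2\nu}2\int h\Theta .$$

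Since $\int|\Theta|^3\le Cr^2$, the coefficient of $-\gamma$ in Eq. (B5) is $\Xi'+O(\nu r^3/\lambda)$. Thus $\gamma'=-\Xi'\gamma+O(\mathcal E)$.

We have $\Theta\sin s\Theta\ge s\Theta^2-s\Theta^4/6$, $\int\Theta^2\ge2I$, and $\int\Theta^4\le Cr^2$. With Eqs. (A2) and (B2), these give

$$\Xi'(s)\ge s\nu r^2[\pi\ln(R/r)-C]\ge0$$

for $r\le c\min(R,\lambda)$. Errors are therefore not amplified, and $\gamma(0)=1$ implies $|\gamma(1)-e^{-\Xi(1)}|\le C\mathcal E$. Finally, $\Xi(1)=\frac\pi2\nu r^2\ln(R/r)+O(\nu r^3/\lambda)$. ∎

## Appendix C: Estimates for the Gibbs ensemble

For $\Gamma=0$ one has $\varepsilon=0$, $\lambda=L$, and $\lambda'\le CL$, so Eq. (10) is immediate. We take $0<\Gamma\le1/2$.

### 1. Lengths

Here $S=p^2/(p^2+k_D^2)$, with $k_D^2=2\pi\Gamma\nu$. Up to a constant, $SG$ is the periodized Bessel function $K_0(k_Dx)$. This gives $\lambda'\le\pi^2/k_D$ and

$$\ln R=\ln\frac{8e^{-\gamma_{\rm E}}}{k_D}-\frac{2\pi}{(k_DL)^2}+\sum_{\mathbf j\in\mathbb Z^2\setminus0}K_0(k_DL|\mathbf j|),$$

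which yields the first line of Eq. (15).

For $k_DL\le1$, Eq. (8) gives $|\ln(R/R_0)|\le C$, and $\lambda'\le\int|\mathbf v_1|+2\pi L^2/\lambda\le CL$. We estimate $\lambda$ by comparing its defining sum with an integral. In all cases, $\lambda$ and $R$ lie within constant factors of $\ell(\Gamma+1/N)^{-1/2}$, and $\lambda'\le C\lambda$.

### 2. Energy

We use Onsager's smearing argument and the nearest-neighbor decomposition of Gunson and Panta [20]. Let $d_j$ be the distance from vortex $j$ to its nearest neighbor, and spread its charge over a circle of radius $d_j/2$.

The enclosed discs are disjoint. Each circular average adds $\pi d_j^2/8L^2$ to $G$, and these terms cancel by neutrality. Positivity of the smeared energy gives $2W+\sum_j\ln(2L_*/d_j)\ge0$, so that

$$e^{-W}\le\prod_j(L/d_j)^{1/2}.$$

There are fewer than $N^N$ nearest-neighbor graphs. Almost surely, each component consists of one mutual pair with trees attached. Integration from the leaves produces only the bounded factors $\overline{(L/x)^{1/2}}$ and $\overline{L/x}$. The uniform average therefore obeys $\langle e^{-W}\rangle_0\le(CN)^N$.

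The function $\Phi(\Gamma)=\ln\langle e^{-\Gamma W}\rangle_0$ is convex and, by Jensen's inequality, non-negative. Hence

$$\varepsilon=\frac{2\Gamma}N\Phi'(\Gamma)\le\frac{2\Gamma}N\frac{\Phi(1)}{1-\Gamma}\le4\Gamma\ln(CN).$$

Inserting these bounds into Eq. (9) gives Eq. (10).

## Appendix D: Estimates in momentum space

### 1. Accuracy of the scaling form

On the support of the cutoff, $M_R\le1$ if $B\ge2$. Since $|g|\le1$, the bound (10) extends on this support to $r>c\ell/\Delta$.

The cutoff differs from 1 only for $y\ge e^{B/4}$. There the Gaussian window bounds the contribution to the spectrum by $C_\eta\ell^2e^{-B}$, and $e^{-B}\le e^{-b}\le C\Delta^2$. Integrating Eq. (10) against the window gives the stated error. An extra factor $r$ gives the error of the gradient.

### 2. Expansion and maximal slope

Put $\vartheta=\frac{y^2}{4B}\ln\frac{y^2}4$, so that $\vartheta\le y^2/8$ on the support of the cutoff. The transform of $e^{-y^2/4}(1+\vartheta)$ gives the first two terms of Eq. (16) [16].

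The remainder $e^{-y^2/4}(\chi e^\vartheta-1-\vartheta)$ behaves as $B^{-2}y^4\ln^2y$ at the origin and has Gaussian decay. Its planar derivatives up to fifth order therefore have $L^1$ norm $O(B^{-2})$, also after applying $y\partial_y$. Integration by parts proves Eq. (16) and its counterpart for $\kappa\partial_\kappa f_B$.

For bounded $x$ and $B\to\infty$, it follows that $\zeta\to2x$. For large $x$,

$$\zeta=\frac{2x+4\omega[1+o(1)]}{1+\omega[1+o(1)]},\qquad\omega=\frac{e^x}{Bx^2}.$$

Let $x_*=\ln B+\ln\ln B+o(1)$ be the large solution of $e^x=Bx$. At $x=x_*+z$ with $z$ bounded, $\zeta=2x_*+2z-2e^z+o(1)$. The displayed quotient is smaller for large $|z|$. The maximum is attained at $z=o(1)$, which proves Eq. (17).
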